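\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\seq}{\longrightarrow}
\newcommand{\Lr}[1]{\mbox{${#1}$\textup{-L}}}
\newcommand{\Rr}[1]{\mbox{${#1}$\textup{-R}}}
\newcommand{\Cp}{\textbf{C}}
\newcommand{\Ip}{\textbf{I}}
\newcommand{\Op}{\textbf{O}}

\title{Short Proofs of the Correspondences between Classical,\\
Intuitionistic and Uniform Provability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nadathur determined the sets of sequent rules for which a
classical proof guarantees an intuitionistic one. He gave similar
characterizations for uniform provability and for the effect of
assuming the negation of the goal. We give short, self-contained proofs
of these results, including their optimality. The cases that previously
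required the most work follow from one lemma, about classical proofs in
which no constant generalized on the right occurs in an antecedent. The
lemma is proved by a single induction on the given proof. We use no cut
elimination, no elimination of contraction and no auxiliary calculus.
\end{abstract}

\section{Introduction}

This paper concerns three questions that Nadathur \cite{Nad00} settled
in terms of the inference rules that a sequent proof uses. The first is
when a classical proof guarantees an intuitionistic one. His main
theorem, which in substance goes back to Orevkov \cite{Ore68}, says
that it does so if the proof avoids one of four sets of rules, and that
this list cannot be extended (Theorems~5--9 of \cite{Nad00}; we follow
the numbering of the arXiv version). Two of the four cases carry most
of the difficulty. They are treated in \cite{Nad00} by reading a
succedent as a disjunction. Each right rule must then be simulated
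inside this disjunction. That calls for cuts, for a cut elimination
theorem that keeps track of the rules used, and for a further induction
that moves a universal quantifier into a disjunction. A third case
rests on the elimination of contraction. Later proofs, discussed in
Section~\ref{sec:ci}, pass through other calculi or through
translations.

The second question is when an intuitionistic proof can be made
uniform, that is, goal-directed in the sense of \cite{MNPS91}. The
third is how the two answers change when the negation of the goal is
added to the assumptions. These are settled by Theorems~10, 12 and~15
of \cite{Nad00}. The last of them has the longest proof in that paper.
It uses the main result of \cite{Nad98}, calculi with restart rules,
and three successive proof transformations, each with its own
termination measure.

We prove all these theorems at full strength. Our main observation is
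that the difficult cases of the first and third questions hold for the
same reason: no eigenconstant of \Rr{\forall} occurs in an antecedent.
To exploit this we keep one goal $H$ fixed, and regard each succedent
formula as a formula whose proof would be enough to yield a proof of
$H$. Left rules are then copied with $H$ as succedent, and right rules
are applied to one formula at a time. No disjunction is formed, so no
cut arises. Taking $H$ to be the original goal gives an intuitionistic
proof, and taking it to be $\bot$ gives a uniform one.

This way of reading a formula is not itself new. It is negation
relative to a fixed formula, as in Friedman's translation \cite{Fri78},
carried out in the metalanguage over cut-free provability, as in the
semantic cut elimination arguments of Okada \cite{Oka02}, Avigad
\cite{Avi01}, and Ilik, Lee and Herbelin \cite{ILH10}. What we add is
the condition on eigenconstants, under which the device applies to
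formulas as they stand, with no translation or model, and its use to
obtain intuitionistic and uniform proofs by the same induction.

\section{Logical preliminaries}\label{sec:prelim}

We use the calculus of \cite{Nad00}. Formulas are built from atoms and
the non-atomic constants $\top$ and $\bot$ by means of $\land$, $\lor$,
$\supset$, $\forall$ and $\exists$, and $\neg B$ stands for
$B\supset\bot$. There are infinitely many individual constants, and
free variables in sequents are treated as constants. In a sequent
$\Gamma\seq\Delta$, the antecedent $\Gamma$ and the succedent $\Delta$
are finite multisets. The sequent is an axiom if $\top\in\Delta$, or if
$\Gamma$ and $\Delta$ share an atom or $\bot$. The rules appear in
Figure~\ref{fig:rules}. The \emph{eigenconstant} $c$ of \Lr{\exists} or
\Rr{\forall} must not occur in the conclusion. Rules are called left or
right according to their names.

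\begin{figure}[t]
\begin{gather*}
\frac{B,B,\Gamma\seq\Delta}{B,\Gamma\seq\Delta}\ \text{contr-L}\qquad
\frac{\Gamma\seq\Delta,B,B}{\Gamma\seq\Delta,B}\ \text{contr-R}\qquad
\frac{\Gamma\seq\Delta,\bot}{\Gamma\seq\Delta,D}\ \Rr{\bot}\\[6pt]
\frac{B_i,\Gamma\seq\Delta}{B_1\land B_2,\Gamma\seq\Delta}\ \Lr{\land}
\qquad
\frac{\Gamma\seq\Delta,B\qquad\Gamma\seq\Delta,D}
     {\Gamma\seq\Delta,B\land D}\ \Rr{\land}\\[6pt]
\frac{B,\Gamma\seq\Delta\qquad D,\Gamma\seq\Delta}
     {B\lor D,\Gamma\seq\Delta}\ \Lr{\lor}\qquad
\frac{\Gamma\seq\Delta,B_i}{\Gamma\seq\Delta,B_1\lor B_2}\ \Rr{\lor}\\[6pt]
\frac{\Gamma\seq\Delta_1,B\qquad D,\Gamma\seq\Delta_2}
     {B\supset D,\Gamma\seq\Delta_1,\Delta_2}\ \Lr{\supset}\qquad
\frac{B,\Gamma\seq\Delta,D}{\Gamma\seq\Delta,B\supset D}\ \Rr{\supset}\\[6pt]
\frac{[t/x]B,\Gamma\seq\Delta}{\forall x\,B,\Gamma\seq\Delta}\ \Lr{\forall}
\qquad
\frac{\Gamma\seq\Delta,[c/x]B}{\Gamma\seq\Delta,\forall x\,B}\ \Rr{\forall}
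\\[6pt]
\frac{[c/x]B,\Gamma\seq\Delta}{\exists x\,B,\Gamma\seq\Delta}\ \Lr{\exists}
\qquad
\frac{\Gamma\seq\Delta,[t/x]B}{\Gamma\seq\Delta,\exists x\,B}\ \Rr{\exists}
\end{gather*}
\caption{The inference rules}\label{fig:rules}
\end{figure}

A \Cp-proof is any derivation from axioms by these rules. It is an
\Ip-proof if each of its succedents consists of one formula. An
\Ip-proof is \emph{uniform}, or an \Op-proof, if each sequent whose
succedent is neither atomic nor $\bot$ is obtained by the right rule
for the outermost symbol of that succedent. The axiom for $\top$ counts
as such a rule. We write $\Gamma\vdash_I G$ and $\Gamma\vdash_O G$ when
$\Gamma\seq G$ has an \Ip-proof and an \Op-proof, respectively.

Permuting the constants of a proof preserves its kind, its height and
the rules it uses. By renaming eigenconstants from the top down, we can
therefore make any proof \emph{regular}: each \Lr{\exists} and
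\Rr{\forall} inference has its own eigenconstant, which occurs only
above that inference.

\begin{lemma}\label{lem:basic}
\textup{(1)} Formulas can be added to the final antecedent of a \Cp-,
\Ip- or \Op-proof without changing its kind or the rules it uses.
\textup{(2)} Let $\vdash$ be $\vdash_I$ or $\vdash_O$. If
$\Gamma\vdash\bot$, then $\Gamma\vdash F$ for every formula $F$.
\end{lemma}

\begin{proof}
For (1), rename the eigenconstants so that they do not occur in the new
formulas, and add these formulas to every antecedent. For (2), use
induction on the size of $F$. The cases of $\top$ and $\bot$ are
trivial, and an atom is obtained by \Rr{\bot}. Otherwise apply the
right rule for $F$, with any choice of disjunct, term or new constant.
Its premises are provable by (1) and the induction hypothesis.
\end{proof}

We refer to part (1) as weakening and often use it without comment.

The conditions studied below forbid some of the ten rules for $\land$,
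$\lor$, $\supset$, $\forall$ and $\exists$. A list of sufficient
conditions of this sort is \emph{complete} if, for every set of these
rules that violates all the conditions, there is a counterexample whose
proof uses only rules from the set and contraction. It is enough to
treat the minimal violating sets, as is done in \cite{Nad00}. To check
counterexamples, and only for this purpose, we use soundness. If
$\Gamma\seq G$ has a \Cp-proof, then every classical model of $\Gamma$
satisfies $G$. If it has an \Ip-proof, then every world of a Kripke
model that forces $\Gamma$ forces $G$ \cite[Chapter~2]{TvD88}.

\section{Replacing succedents by a fixed goal}\label{sec:main}

Call a \Cp-proof \emph{separated} if it is regular and no eigenconstant
of a \Rr{\forall} inference occurs in any antecedent of the proof.

\begin{lemma}\label{lem:sep}
A regular \Cp-proof is separated if it does not use \Rr{\forall}, and
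also if it uses neither \Rr{\supset} nor \Lr{\forall}.
\end{lemma}

\begin{proof}
The first statement is trivial. For the second, read the proof upwards.
Only \Rr{\supset}, \Lr{\forall} and \Lr{\exists} can bring a new
constant into an antecedent. So each constant in an antecedent occurs
in the final sequent or is the eigenconstant of an \Lr{\exists}. By
regularity, it is not the eigenconstant of a \Rr{\forall}.
\end{proof}

The following lemma is the central step of the paper.

\begin{lemma}\label{lem:main}
Let $\Gamma\seq G$ have a separated \Cp-proof $\Pi$.
\begin{enumerate}
\item If $\Pi$ does not use \Rr{\supset}, then $\Gamma\vdash_I G$.
\item If $\neg G\in\Gamma$, then $\Gamma\vdash_O G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\vdash$ be $\vdash_I$ and let $H$ be $G$. For (2), let
$\vdash$ be $\vdash_O$ and let $H$ be $\bot$. In both cases $\vdash$ is
closed under the left rules with succedent $H$, and under the right
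rules with a single succedent formula; for \Rr{\bot} this is
Lemma~\ref{lem:basic}(2).

Let $Z$ be the set of eigenconstants of the \Rr{\forall} inferences in
$\Pi$. A \emph{context} is a finite multiset of formulas in which no
member of $Z$ occurs. Every antecedent in $\Pi$ is thus a context. Say
that a formula $F$ \emph{suffices at} a context $W$ if
\[
W'\vdash F\ \text{ implies }\ W'\vdash H
\qquad\text{for every context } W'\supseteq W .
\]
Such a formula also suffices at every larger context. We prove the
following claim for each subproof of $\Pi$, and for its variants under
permutations of the constants that fix the members of $Z$.
\begin{quote}
Let the proof end with $\Sigma\seq\Delta$. If every formula of $\Sigma$
occurs in the context $W$ and every formula of $\Delta$ suffices at
$W$, then $W\vdash H$.
\end{quote}
We use induction on height and consider the last step.

\smallskip\noindent\emph{Axioms and contractions.}
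If $\Sigma\seq\Delta$ is an axiom, then so is $W\seq F$ for some
$F\in\Delta$, and $F$ suffices at $W$. For a contraction, the induction
hypothesis applies directly.

\smallskip\noindent\emph{\Lr{\land}, \Lr{\lor}, \Lr{\forall} and
\Lr{\exists}.}
In the case of \Lr{\exists}, first rename the eigenconstant, which is
not in $Z$, so that it occurs in neither $W$ nor $H$. Each premise
replaces the principal formula by a formula $B$, and the induction
hypothesis at the context $B,W$ gives $B,W\vdash H$. The same rule,
followed by contr-L, gives $W\vdash H$.

\smallskip\noindent\emph{\Rr{\bot}, \Rr{\lor}, \Rr{\exists} and
\Rr{\forall}.}
The premise replaces the principal formula $F$ by a formula $B$. For
any context $W'$, the same rule takes $W'\vdash B$ to $W'\vdash F$. In
the case of \Rr{\forall} this holds because the eigenconstant is in $Z$
and so does not occur in $W'$. Hence $B$ suffices at $W$, and the
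induction hypothesis applies.

\smallskip\noindent\emph{\Lr{\supset} with principal formula
$B\supset D$.}
The induction hypothesis for the right premise gives $D,W\vdash H$. If
$W'\supseteq W$ and $W'\vdash B$, then \Lr{\supset} and contr-L give
$W'\vdash H$. Hence $B$ suffices at $W$, and the induction hypothesis
for the left premise applies.

\smallskip\noindent\emph{\Rr{\land} with principal formula $B\land D$.}
Let $W'\supseteq W$ be a context with $W'\vdash B$. Every extension of
$W'$ that proves $D$ also proves $B\land D$, so $D$ suffices at $W'$.
The induction hypothesis for the right premise, used at $W'$, gives
$W'\vdash H$. Hence $B$ suffices at $W$, and the induction hypothesis
for the left premise applies.

\smallskip\noindent\emph{\Rr{\supset} with principal formula
$B\supset D$.}
This occurs only in (2), where $H$ is $\bot$. Since $W'\vdash D$
implies $W'\vdash B\supset D$, the formula $D$ suffices at $W$. The
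induction hypothesis at the context $B,W$ gives $B,W\vdash\bot$. Hence
$B,W\vdash D$, and so $W\vdash B\supset D$. As $B\supset D$ suffices at
$W$, we have $W\vdash H$.

\smallskip
This proves the claim. Finally, $G$ suffices at $\Gamma$. In (1) this
is trivial. In (2), if $W'\supseteq\Gamma$ and $W'\vdash G$, then
\Lr{\supset} on $\neg G$, with the axiom $\bot,W'\seq\bot$ as right
premise, and contr-L give $W'\vdash\bot$. The claim therefore yields
$\Gamma\vdash H$. This is (1), and (2) follows by
Lemma~\ref{lem:basic}(2).
\end{proof}

\section{Correspondence between classical and intuitionistic
provability}\label{sec:ci}

The main theorem of \cite{Nad00} concerns four conditions on a
\Cp-proof:
\begin{quote}
(a) it uses neither \Rr{\supset} nor \Lr{\lor};\\
(b) it uses neither \Rr{\supset} nor \Rr{\forall};\\
(c) it uses neither \Rr{\supset} nor \Lr{\forall};\\
(d) it uses none of \Lr{\supset}, \Rr{\lor} and \Rr{\exists}.
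\end{quote}
We show that each guarantees an \Ip-proof, and then that the list is
complete. For (a), Nadathur's argument is already direct, and we
recall it.

\begin{theorem}\label{thm:a}
If $\Gamma\seq\Delta$ has a \Cp-proof satisfying \textup{(a)}, then
$\Gamma\vdash_I G$ for some $G\in\Delta$.
\end{theorem}

\begin{proof}
We use induction on the proof, the case of an axiom being clear. The
induction hypothesis selects a formula from the succedent of each
premise. If the last rule is a right rule and some selected formula is
in $\Delta$, we are done. We are also done, by weakening, if the rule
is \Lr{\supset} and the formula selected from its left premise is in
$\Delta$. In all remaining cases, apply the same rule with the selected
formulas as succedents. Dropping the other succedent formulas cannot
violate a condition on an eigenconstant.
\end{proof}

\begin{theorem}\label{thm:bc}
If $\Gamma\seq B_1,\ldots,B_n$ has a \Cp-proof satisfying \textup{(b)}
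or \textup{(c)}, then $\Gamma\vdash_I B_1\lor\cdots\lor B_n$.
\end{theorem}

\begin{proof}
By appending \Rr{\lor} and contr-R inferences we may assume that $n=1$.
Make the proof regular and apply Lemmas~\ref{lem:sep}
and~\ref{lem:main}(1).
\end{proof}

Condition (d) reduces to (b) by the familiar inversion of right rules.

\begin{theorem}\label{thm:d}
If $\Gamma\seq G$ has a \Cp-proof satisfying \textup{(d)}, then
$\Gamma\vdash_I G$.
\end{theorem}

\begin{proof}
We take the proof $\Pi$ to be regular and use induction on the number
of connectives and quantifiers in $G$. If $G$ is not a conjunction, an
implication or a universal formula, then by (d) every succedent formula
in $\Pi$ is $G$ or $\bot$. So $\Pi$ satisfies (b), and
Theorem~\ref{thm:bc} applies.

Otherwise consider the \Rr{\land}, \Rr{\supset} or \Rr{\forall}
inference with conclusion $\Gamma\seq G$, using in the last case an
eigenconstant $d$ new to $\Pi$. By the induction hypothesis, it is
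enough to give each of its premises $\Theta,\Gamma\seq G'$ a \Cp-proof
satisfying (d). Throughout $\Pi$, add $\Theta$ to the antecedents,
replace each succedent formula equal to $G$ by $G'$, and replace by $d$
the eigenconstants of all \Rr{\forall} inferences that introduce $G$.
Axioms remain axioms. The conclusion of an \Rr{\land}, \Rr{\supset} or
\Rr{\forall} inference that introduced $G$ now equals one of its
premises, or follows from it by contr-L, and we keep only that premise.
All other inferences remain correct. Indeed, their eigenconstants do
not occur in $\Theta$ or $G'$, and none of them builds a larger formula
from a succedent occurrence of $G$, since in the absence of
\Lr{\supset} no succedent formula in $\Pi$ is larger than $G$.
\end{proof}

The counterexamples below are Nadathur's or small variants of his. They
are arranged so that one Kripke model refutes them all and serves again
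in Section~\ref{sec:red}.

\begin{theorem}\label{thm:complete}
The list \textup{(a)--(d)} is complete: every set of rules that
violates all four conditions yields, with contraction, a \Cp-proof of a
sequent $\Gamma\seq G$ that has no \Ip-proof.
\end{theorem}

\begin{proof}
Let $\rho_1,\rho_2,\rho_3$ be \Lr{\supset}, \Rr{\lor}, \Rr{\exists}.
The minimal violating sets are $\{\Rr{\supset},\rho_i\}$ and
$\{\Lr{\lor},\Lr{\forall},\Rr{\forall},\rho_i\}$ for $i=1,2,3$.

Consider the Kripke model with worlds $1<2<\cdots$ in which world $n$
has domain $\{0,\ldots,n\}$, the constants $a$ and $b$ denote $0$ and
$1$, and
\[
n\Vdash s(k,l)\iff k+l<n,\qquad
n\Vdash r(k,l)\iff k<n\ \text{ or }\ l\equiv n\!\!\pmod 2 .
\]
Both relations persist to later worlds, the second because $k\le n$.

For the sets $\{\Rr{\supset},\rho_i\}$, let
\begin{align*}
F_1(x)&=(\neg s(x,a)\supset s(x,a))\supset s(x,a),\\
F_2(x)&=s(x,a)\lor\neg s(x,a),\\
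F_3(x)&=\exists y\,(s(y,a)\supset s(x,y)).
\end{align*}
For any term $t$, the sequent $\seq F_i(t)$ is provable with
\Rr{\supset}, $\rho_i$ and contr-R. For $i=1,2$, start from
$\seq s(t,a),\neg s(t,a)$, which follows from an axiom by \Rr{\supset}.
For $i=3$, instantiate $y$ with both $t$ and $a$, so that $s(t,a)$
appears on both sides after two uses of \Rr{\supset}.

However, $n\nVdash F_i(n)$ for every $n$. For $i=1,2$, this is because
$s(n,0)$ fails at $n$ and holds at all later worlds. For $i=3$ and any
$k\le n$, the world $n+k$ forces $s(k,0)$ but not $s(n,k)$. In
particular $1\nVdash F_i(b)$, so $\seq F_i(b)$ has no \Ip-proof.

For the other three sets, let
$E=\forall x\,\forall y\,(r(x,a)\lor r(y,b))$ and
$P(z)=\forall x\,r(x,z)$. The sequents $E\seq P(a),P(b)$ and
$P(b),E\seq P(b)$ are provable with \Rr{\forall}, \Lr{\forall} and
\Lr{\lor}. From them, $\rho_i$ and contr-R give the $i$th of
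\begin{equation}\label{eq:three}
P(a)\supset P(b),\,E\seq P(b),\qquad
E\seq P(a)\lor P(b),\qquad
E\seq\exists z\,P(z).
\end{equation}
Even worlds force $r(k,0)$, and odd worlds force $r(k,1)$, for all $k$
in their domains. So every world forces $E$. No world forces any
$P(l)$, since $m\nVdash r(m,l)$ whenever $m\ge l$ differs from $l$ in
parity. Thus the antecedents in \eqref{eq:three} are forced everywhere
and the succedents nowhere.
\end{proof}

Orevkov's classes have received several later treatments.
Schwichtenberg and Senjak \cite{SS13} prove a form of
Theorem~\ref{thm:a} in natural deduction. Closest to the present work
in aim are the proofs of Negri \cite{Neg16}, which draw on the
structural properties of G3 calculi (see also \cite{FNO23}), and those
of Fellin \cite{Fel26}, who derives multi-succedent forms of the four
cases from a general theorem on translations. In such calculi some
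cases are immediate, but the work then lies in the change of calculus.
A classical proof satisfying (b) is already a proof in the usual
multi-succedent intuitionistic calculus, and the passage from that
calculus to cut-free single-succedent proofs contains case (b) of
Theorem~\ref{thm:bc}. Likewise, (d) is immediate once contraction has
been eliminated without introducing new rules. The proofs above need
neither of these results, and they obtain (c) together with (b) at the
sole cost of Lemma~\ref{lem:sep}.

\section{Relationship to uniform provability}\label{sec:unif}

We now prove the other three characterizations of \cite{Nad00}. Call
the sets
\[
\{\Lr{\lor},\Rr{\lor}\},\qquad
\{\Lr{\lor},\Rr{\exists}\},\qquad
\{\Lr{\exists},\Rr{\exists}\}
\]
\emph{critical pairs}. A proof uses such a pair if it uses both of its
members.

\subsection{Correspondence with uniform provability}

Nadathur derives the next theorem from Kleene's results on
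permutability \cite{Kle52}. We prove the permutation that is needed
directly.

\begin{theorem}\label{thm:unif}
If $\Gamma\seq G$ has an \Ip-proof $\Pi$ that uses no critical pair,
then $\Gamma\vdash_O G$. This condition is complete.
\end{theorem}

\begin{proof}
Fix a constant $e$ that is new to $\Pi$ and will never be used as an
eigenconstant. If $\Pi$ does not use \Rr{\lor}, admit only \Op-proofs
in which \Rr{\lor} always chooses the left disjunct. If $\Pi$ does not
use \Rr{\exists}, admit only \Op-proofs in which \Rr{\exists} always
chooses $e$. Lemma~\ref{lem:basic} holds for admitted proofs, by the
same argument. It is enough to show that each rule used in $\Pi$
preserves the existence of an admitted proof. For \Rr{\bot} this is
Lemma~\ref{lem:basic}(2), and for the other right rules it is
immediate.

For a left rule we use induction on the size of the succedent $F$ of
the conclusion. If $F$ is $\top$, the conclusion is an axiom. If $F$ is
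atomic or $\bot$, apply the rule. Otherwise consider the admitted
proofs of the premises, leaving aside the left premise of \Lr{\supset}.
They end with the right rule for $F$. If that rule is \Rr{\forall},
rename so that they use the same new eigenconstant. If there are two of
them, the left rule is \Lr{\lor}; then $\Pi$ uses neither \Rr{\lor} nor
\Rr{\exists}, so they agree on any choice of disjunct or term. We can
therefore apply the left rule to the premises of these right
inferences, by the induction hypothesis, and then apply the right rule.
For \Lr{\supset}, the left premise is weakened if necessary. For
\Lr{\exists}, the eigenconstant condition is preserved: $\Pi$ then does
not use \Rr{\exists}, so the only constant the right rule can add is
$e$ or a new one.

For completeness, assign formulas to the critical pairs as follows:
\[
\begin{array}{c|c|c}
 & K(y) & L(y)\\ \hline
\Lr{\lor},\ \Rr{\lor} & r(a,y)\lor r(b,y) & r(a,y)\lor r(b,y)\\
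\Lr{\lor},\ \Rr{\exists} & r(a,y)\lor r(b,y) & \exists x\,r(x,y)\\
\Lr{\exists},\ \Rr{\exists} & \exists x\,r(x,y) & \exists x\,r(x,y)
\end{array}
\]
In each case $K(c)\seq L(c)$ has an \Ip-proof using just that pair. An
\Op-proof would contain a proof of $K(c)\seq r(t,c)$ for some term $t$.
Let $M_{t,c}$ be the classical structure on the closed terms in which
$r(t,c)$ is the only false atom. It satisfies $\forall y\,K(y)$, so no
such proof exists.
\end{proof}

\subsection{Reduction to uniform provability}\label{sec:red}

We finally add the negated goal to the antecedent. In the two remaining
theorems, sufficiency follows at once from what has been proved.

\begin{theorem}\label{thm:cired}
If $\Gamma\seq G$ has a \Cp-proof that does not use \Rr{\forall}, or
that satisfies \textup{(a)}, \textup{(c)} or \textup{(d)}, then
$\neg G,\Gamma\vdash_I G$. This list of conditions is complete.
\end{theorem}

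\begin{proof}
If \Rr{\forall} is not used, weaken the proof by $\neg G$, make it
regular, and apply Lemmas~\ref{lem:sep} and~\ref{lem:main}(2). In the
other cases use Theorems~\ref{thm:a}--\ref{thm:d} and weakening.

For completeness we use the notation and the model from the proof of
Theorem~\ref{thm:complete}. The minimal violating sets are
$\{\Rr{\forall},\Rr{\supset},\rho_i\}$ and
$\{\Lr{\lor},\Lr{\forall},\Rr{\forall},\rho_i\}$. They yield proofs of
$\seq\forall x\,F_i(x)$ and of the sequents \eqref{eq:three},
respectively. For each of these sequents $\Gamma\seq G$, every world
forces $\Gamma$ and no world forces $G$. Every world therefore forces
$\neg G$ as well, so $\neg G,\Gamma\nvdash_I G$.
\end{proof}

\begin{theorem}\label{thm:iored}
Let $\neg G,\Gamma\seq G$ have an \Ip-proof that satisfies one of the
following conditions:
\begin{enumerate}
\item it does not use \Rr{\forall};
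\item it uses no critical pair;
\item it uses neither \Rr{\supset} nor \Lr{\forall}.
\end{enumerate}
Then $\neg G,\Gamma\vdash_O G$. This list of conditions is complete.
\end{theorem}

\begin{proof}
Under the first or third condition, make the proof regular and apply
Lemmas~\ref{lem:sep} and~\ref{lem:main}(2). Under the second, apply
Theorem~\ref{thm:unif}.

A minimal violating set consists of \Rr{\forall}, a critical pair, and
one of \Lr{\forall} and \Rr{\supset}. Take the formulas $K$ and $L$
assigned to the pair. For \Lr{\forall}, let $\Gamma$ consist of
$\forall y\,K(y)$ and let $G=\forall y\,L(y)$. For \Rr{\supset}, let
$\Gamma$ be empty and let $G=\forall y\,(K(y)\supset L(y))$. These are
essentially Nadathur's examples, and in each of them
$\neg G,\Gamma\seq G$ has an evident \Ip-proof using just the given
rules. We show that it has no \Op-proof.

Call a multiset \emph{plain} if each of its members is $\neg G$,
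$\forall y\,K(y)$, an instance of $K$, or an atom. Suppose that
$\Sigma\seq G$ has an \Op-proof for some plain $\Sigma$, and choose
$\Sigma$ and the proof so that the height is least. Read upwards, the
proof starts with \Rr{\forall}, with some eigenconstant $c$, then
possibly \Rr{\supset}, and then \Rr{\lor} or \Rr{\exists}. Above these
is a proof $\Xi$ of $\Sigma'\seq r(t,c)$, where $\Sigma'$ is $\Sigma$
or $K(c),\Sigma$.

Along any branch of $\Xi$, antecedents remain plain and succedents
remain atomic or $\bot$ until an \Lr{\supset} is met. Such an inference
would have principal formula $\neg G$ and a left premise
$\Sigma''\seq G$ with $\Sigma''$ plain, contrary to minimality. So
$\Xi$ does not use \Lr{\supset}, and all copies of $\neg G$ can be
deleted from it. The remaining members of $\Sigma'$ are true in the
structure $M_{t,c}$, because this structure satisfies $\forall y\,K(y)$
and the atoms belonging to $\Sigma'$ do not contain $c$. But $r(t,c)$
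is false there, contradicting soundness.
\end{proof}

\section{Conclusion}

We have proved the four characterizations of \cite{Nad00} within the
calculus in which they are stated. Lemma~\ref{lem:main} takes the place
of the arguments for Theorems~6 and~7 and Lemmas~13 and~14 of that
paper, and of the reduction to uniform provability imported there from
\cite{Nad98}. Its proof is constructive and rests only on renaming,
weakening and the fact that $\bot$ entails every formula. It also
explains why two apparently different restrictions, the absence of
\Rr{\forall} and the absence of \Rr{\supset} and \Lr{\forall}, have the
same effect: both keep the eigenconstants of \Rr{\forall} out of the
assumptions.

\end{document}
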